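\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{\bf The possible genealogies of critical branching\\ Brownian motion in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
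\maketitle

\begin{abstract}
We consider binary branching Brownian motion killed on leaving a domain of $\R^d$, at criticality, and determine which random trees can appear when its genealogy is conditioned to be tall and then rescaled. For bounded regular domains Powell showed that the limit is the Brownian continuum random tree, and she asked for a classification in general. We prove that for every $d\ge2$ the subsequential limits are exactly the limits of Brownian trees that have been pruned by a finite Markov chain and stretched in height. A single domain produces all of them. Limits along all times are self-similar, and for $d\ge4$ every self-similar law in the class with index greater than one is such a limit. In particular, every $\alpha$-stable tree with $1<\alpha<2$ is the scaling limit of a binary branching Brownian motion with constant branching rate and no drift.
\end{abstract}

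\section{Introduction}

Let $D$ be a connected open subset of $\R^d$, $d\ge 2$, with no assumption on its size or its boundary. The process we study is branching Brownian motion in $D$: particles follow independent standard Brownian motions, split into two at rate one, and die when they leave $D$. Its law, started from one particle at $x$, is denoted by $\PP_x$. Let $\lambda(D)$ be the bottom of the Dirichlet spectrum of $-\frac12\Delta$ on $D$. We call $D$ \emph{critical} if $\lambda(D)=1$. Up to a dilation, this is the same as tuning the branching rate to its critical value.

The births and deaths of particles define a rooted real tree $T$, whose height $H=H(T)$ is the extinction time. We write $T/t$ for this tree with distances divided by $t$, and consider
\begin{equation}\label{eq:cond}
\PP_x\big(T/t\in\cdot \,\big|\, H>t\big),\qquad t\to\infty,
\end{equation}
in the Gromov--Hausdorff topology on compact rooted real trees. A probability measure $\Theta$ with $\Theta(H>1)=1$ is a \emph{limit law} of $(D,x)$ if \eqref{eq:cond} converges to $\Theta$ along some sequence $t_n\to\infty$. It is the \emph{scaling limit} of $(D,x)$ if the convergence holds along all $t$.

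Powell \cite{Pow} proved that if $D$ is bounded and sufficiently regular, then the scaling limit exists and is the Brownian continuum random tree (CRT), conditioned to reach height one. She asked what can happen for unbounded or very irregular domains, and posed the problem of classifying all possible critical behaviours \cite[Question 1.8]{Pow}. The purpose of this paper is to solve this problem for the limit laws of the genealogy.

The answer involves the following trees. Start with the excursion measure of the CRT, normalised to give mass $1/s$ to $\{H>s\}$. Run a continuous-time Markov chain on a finite set along the branches, from the root upwards, with jump and killing rates that depend continuously on the height. Remove everything above the points where the chain is killed. Then reparametrise heights: given a $C^2$ function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi'>0$, move each point of height $\chi(\tau)$ to height $\tau$, discarding the points of height at least $\sup\chi$. If the resulting trees are compact, we call any positive multiple of their ``law'' a \emph{Feller measure}. These are the genealogies of Feller branching diffusions with finitely many types. We define
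\[
\FF:=\big\{\Theta:\ \Theta(H>1)=1\text{ and }\Theta\text{ is a weak limit of laws }N(\,\cdot\mid H>1)\text{ with $N$ a Feller measure}\big\}.
\]
This class makes no reference to a domain or a dimension.

\begin{thm}\label{thm:class}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item If $D\subset\R^d$ is critical and $x\in D$, then every limit law of $(D,x)$ belongs to $\FF$.
\item There exist a critical domain $D\subset\R^d$ and a point $x\in D$ such that every element of $\FF$ is a limit law of $(D,x)$.
\end{enumerate}
\end{thm}

Brownian motion is reversible, the branching rate is constant, and at criticality the mean semigroup is a contraction of $L^2(D)$. None of these constraints is visible in $\FF$. The chain may be irreversible, and the population may grow at any rate over any bounded range of heights.

\begin{remark}
The class $\FF$ does not contain everything. Under a conditioned Feller measure, the number of subtrees of height greater than $\eps$ above a level $s>1$ has a mixed Poisson distribution, by the branching property. For almost every $(s,\eps)$ this passes to weak limits. So, for instance, no deterministic tree is a limit law.
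\end{remark}

We next turn to scaling limits. Say that $\Theta$ is \emph{self-similar with index} $\gamma>0$ if $\Theta(H>r)=r^{-\gamma}$ and $\Theta(T/r\in\cdot\mid H>r)=\Theta$ for every $r\ge1$. The conditioned CRT has index one.

\begin{thm}\label{thm:scaling}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Suppose that $D\subset\R^d$ is critical and that $(D,x)$ has a scaling limit $\Theta$. Then $\Theta$ is a self-similar element of $\FF$, its index satisfies $\gamma\ge1-d/6$, and $\PP_x(H>t)$ is regularly varying with index $-\gamma$.
\item Conversely, every self-similar element of $\FF$ with index $\gamma>\max(1,3-d/2)$ is the scaling limit of $(D,x)$ for some critical domain $D\subset\R^d$ and some $x\in D$.
\end{enumerate}
\end{thm}

Thus for $d\ge4$ the scaling limits of index greater than one are completely classified. They include trees with branch points of infinite degree.

\begin{cor}\label{cor:stable}
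For every $\alpha\in(1,2)$ and $d\ge4$, there is a critical domain in $\R^d$ whose scaling limit, from a suitable starting point, is the $\alpha$-stable tree conditioned on $\{H>1\}$. The same is true for $d=3$ if $\alpha<5/3$, and for $d=2$ if $\alpha<3/2$.
\end{cor}

\subsection{Context}

Theorems \ref{thm:class} and \ref{thm:scaling} have a classical counterpart for sums of i.i.d.\ random variables \cite[Chapter XVII]{Fel}. There, the subsequential limits are the infinitely divisible laws (Khinchin), a single step distribution can produce all of them (Doeblin), and the limits along the full sequence are the stable laws (L\'evy). In our setting the domain takes the place of the step distribution.

Convergence to the CRT goes back to Aldous \cite{Ald}. It was extended to multitype Galton--Watson trees by Miermont \cite{Mie} and de Raph\'elis \cite{dR}. Since \cite{Pow}, it has been proved for general spatial branching processes by Foutel-Rodier \cite{FR} and by Horton and Powell \cite{HP}. Both of these works assume that the mean semigroup converges uniformly to a rank one operator, and the limit is then Brownian.

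Non-Brownian genealogies are known for binary branching Brownian motion with a drift and an absorbing barrier. The Bolthausen--Sznitman coalescent appears in \cite{BBS}, and stable branching in \cite{Tou,FRST}. In those models the drift makes some positions exponentially more productive than others. Corollary \ref{cor:stable} shows that the shape of the domain alone can produce stable trees.

For arbitrary domains, earlier work concerns survival and extinction. Maillard and Tough \cite{MT} relate survival to generalised principal eigenvalues. Rossi and Tough \cite{RT} prove that critical processes die out when $d\le6$, and that this dimension is sharp. The bound $\gamma\ge1-d/6$ above is a quantitative form of their extinction result. We know of no earlier description of the set of limiting trees.

Several of our tools are borrowed. Building multitype genealogies from the Brownian snake by a time change follows \cite{DS,DH}. Realising a prescribed matrix as the bottom of the spectrum of weakly coupled regions is in the spirit of Colin de Verdi\`ere \cite{CdV}. To replace potentials by small holes we use a theorem of Dal Maso and Malusa \cite{DMM}.

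We only treat binary branching and Brownian motion, and by definition we exclude limits that charge $\{H=1\}$. The domains we construct are tailored to their limits. The main point left open is the following.

\begin{question}
Which self-similar elements of $\FF$ with index $1-d/6\le\gamma\le\max(1,3-d/2)$ are scaling limits in dimension $d$?
\end{question}

\subsection{Organisation of the Paper and Main Ideas}

Section \ref{sec:prelim} gives a criterion that reduces Gromov--Hausdorff convergence to the convergence of nonlinear semigroups. In Section \ref{sec:nec} we prove part (i) of both theorems, by viewing the particle tree as the backbone of a Feller tree.

The converse statements are the main work. In Section \ref{sec:feller} we attach a clock to each line of descent. This turns any Feller measure into one whose types form a finite rooted tree, with migration only from parent to child and with a negative growth rate for every type.

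In Section \ref{sec:chamber} each type becomes a rectangular room, separated from its neighbours by almost impermeable walls. The \textbf{key idea} is to make each room much larger than its parent. By reversibility, migration is then effectively one-directional. Moreover, it can multiply the number of particles by an arbitrarily large factor while the coupling in $L^2$ stays arbitrarily small. This is how a subcritical domain imitates supercritical growth. We call the resulting bounded domain a chamber.

In Section \ref{sec:glue} we connect infinitely many chambers, working at different time scales, to a corridor through small doors. We show that a tall tree is produced by one excursion into one chamber. Section \ref{sec:proofs} completes the proofs. Widely spaced time scales give the universal domain of Theorem \ref{thm:class}, and dyadic scales with slowly fading weights give Theorem \ref{thm:scaling}.

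\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and branching Brownian motion}

Let $\TT$ be the Polish space of compact rooted real trees with the pointed Gromov--Hausdorff distance \cite{EPW}. The \emph{subtrees above level $s$} of a tree are the closures of the connected components of its set of points of height greater than $s$.

For measures on $\TT$ that are finite on each $\{H>s\}$, we write $N_j\to N$ if their restrictions to $\{H>s\}$ converge weakly for every $s>0$. A \emph{test function} is a bounded Lipschitz function on $\TT$ that vanishes on $\{H\le\eps\}$ for some $\eps>0$. If $H$ has no atoms under $N$, then $N_j\to N$ if and only if $N_j(F)\to N(F)$ for all test functions.

We say that $N_j\to N$ \emph{strongly} if in addition
\[
\sup_{s>0}s^\gamma(1+s)\,|N_j(H>s)-N(H>s)|\to0\qquad\text{for all }\gamma>1 .
\]
This notion is metrisable, so a strong limit of strong limits is a strong limit. If $H$ has no atoms under $N$, then $N_j\to N$ is automatically strong when
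\begin{equation}\label{eq:dom}
N_j(H>s)\le Cs^{-1}e^{-s/C}\qquad\text{for all $j$ and }s>0 .
\end{equation}

Let $P_r$ be the mean semigroup of branching Brownian motion in a domain. It is $e^r$ times the killed heat semigroup, and has norm $e^{(1-\lambda(D))r}$ on $L^2(D)$. For $0\le f\le1$, let $u_r(y)=1-\EE_y\prod(1-f(X))$, the product being over the positions $X$ of the particles alive at time $r$. Then $u$ solves the FKPP equation $\partial_ru=\frac12\Delta u+u-u^2$ with Dirichlet boundary conditions. By the Duhamel and Feynman--Kac formulae,
\begin{equation}\label{eq:duh}
u_r=P_rf-\int_0^rP_{r-q}(u_q^2)\,dq,\qquad \exp\Big(-r\sup_{q\le r}\|u_q\|_\infty\Big)P_rf\le u_r\le P_rf .
\end{equation}
The choice $f=1$ gives $u_r(y)=\PP_y(H>r)$.

\subsection{Branching families}

A \emph{branching family} consists of measures $(N_y)_{y\in E}$ on $\TT$ and monotone operators $(U_s)_{s>0}$ on non-negative functions on $E$, such that
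\begin{equation}\label{eq:family}
N_y\Big(1-\prod_{T'}\big(1-g(T')\big)\Big)=U_s[N_\cdot(g)](y),\qquad N_y(H>s)=\sup_KU_s[K](y).
\end{equation}
Here $T'$ ranges over the subtrees above level $s$, and $g:\TT\to[0,1]$ is any measurable function vanishing on some $\{H\le\eps\}$. The supremum is over the constants $K$ in the domain of $U_s$. We need three examples.

\emph{Rescaled branching Brownian motion.} Take $N_y=t\,\PP_y(T/t\in\cdot)$ and, for $0\le f\le t$, take $U_sf=tu_{ts}$ with $u_0=f/t$.

\emph{L\'evy trees.} Let $\psi$ be a critical branching mechanism with $\int^\infty 1/\psi<\infty$. Its excursion measure is a branching family with one state, and $U$ is the flow of $\dot v=-\psi(v)$ \cite[Section 4]{DLG05}.

\emph{Feller measures.} Let $I$ be the state space of the chain and $Q(h)$ its sub-Markovian generator at height $h$. Let $N_{i,\tau}$ be $\chi'(\tau)$ times the measure obtained by starting the construction from type $i$ at height $\chi(\tau)$. This is a branching family on $I\times[0,\infty)$, with $U_sf(i,\tau)=v_i(\tau)$, where $v(\tau+s)=f(\cdot,\tau+s)$ and
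\begin{equation}\label{eq:ode}
-\dot v=Mv-v^2,\qquad M:=\chi'\,Q(\chi)-\frac{\chi''}{\chi'}\,\Id .
\end{equation}
The square is taken coordinatewise. When $\chi(\tau)=\tau$, this is the branching property and the log-Laplace equation of the Brownian snake \cite[Chapter 4]{DLG02}. The general case follows by substituting $v(\tau)=\chi'(\tau)\tilde v(\chi(\tau))$.

Every continuous matrix function $M(\tau)$ with non-negative off-diagonal entries arises in this way: choose $\chi$ so that $-\chi''/\chi'$ dominates its row sums. We therefore specify Feller measures by $M$ and an initial type. Changing $M$ above a height $S$ affects only the part of the tree above $S$. The class of Feller measures is closed under $C^2$ changes of height, and in particular under scaling.

If the row sums of $M$ lie in $[-C,C]$, then $U_s[K]$ lies between the solutions of $\dot v=\pm Cv-v^2$ started from $K$. In particular $N_{i,\tau}(H>s)\le C+1/s$. Combining this comparison over a short time with $U_s[cf]\le cU_sf$ for $c\ge1$ shows that the supremum in \eqref{eq:family} is approached locally uniformly in $s$. Hence $H$ has no atoms under a Feller measure.

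\subsection{A convergence criterion}

Let $(N^n,U^n)$ and $(N,U)$ be branching families on $E^n$ and $E$, with $H$ having no atoms under each $N_y$. By a \emph{pair} we mean a sequence of measures $\Lambda^n$ on $E^n$ together with a finite combination $\Lambda$ of Dirac masses on $E$. Fix a collection of \emph{input pairs}. Write $f_n\to f$ if $\sup_n\|f_n\|_\infty<\infty$ and $\Lambda^n(f_n)\to\Lambda(f)$ for every input pair. Call a pair \emph{admissible} if $\Lambda^n(U^n_sf_n)\to\Lambda(U_sf)$ whenever $f_n\to f$ and $s>0$.

\begin{lemma}\label{lem:crit}
Suppose that:
\begin{enumerate}[(a)]
\item $\sup_n\sup_yN^n_y(H>s)<\infty$ for each $s>0$;
\item all input pairs are admissible;
\item each constant $K$ lies in the domain of $U^n$ for large $n$, and $K\to f^K$ for some $f^K\ge cK$, with $c>0$ fixed.
\end{enumerate}
Then $\int N^n_y\,\Lambda^n(dy)\to\int N_y\,\Lambda(dy)$ for every admissible pair.
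\end{lemma}

\begin{proof}
Write $\Lambda^nN^n$ and $\Lambda N$ for these two measures. By \eqref{eq:family} and (a), for each $\eps<s$ there is a constant $C_\eps$ such that
\[
U^n_s[K]\le N^n_\cdot(H>s)\le U^n_{s-\eps}[C_\eps].
\]
Letting $n\to\infty$, and then $K\to\infty$ and $\eps\to0$, gives $\Lambda^nN^n(H>s)\to\Lambda N(H>s)$.

Fix $\delta>0$. We define the \emph{shape} $\sigma_k(T)$ of a tree with $H>\delta$ recursively. The shape $\sigma_0(T)$ is a point. The shape $\sigma_{k+1}(T)$ is the finite multiset of the $\sigma_k(T')$, where $T'$ ranges over the subtrees above level $\delta$ with $H(T')>\delta$. Thus $\sigma_k$ takes values in a countable set of finite rooted trees.

We claim that for every admissible pair, the image of $\Lambda^nN^n(\,\cdot\,;H>\delta)$ under $\sigma_k$ converges in total variation to the corresponding image of $\Lambda N$. We have just proved this for $k=0$. Assume it for $k$, and let $g$ be a $[0,1]$-valued function of $\sigma_k$, set to zero on $\{H\le\delta\}$. Applying the claim to the input pairs gives $N^n_\cdot(g)\to N_\cdot(g)$. By admissibility and \eqref{eq:family}, the integrals of $1-\prod_{T'}(1-g(T'))$ converge. Together with the total mass, these integrals give the generating function of the multiset $\sigma_{k+1}$. So the mass of each multiset converges, and Scheff\'e's lemma proves the claim for $k+1$.

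Now suppose that $\delta<H(T)\le k\delta$, and give the edges of $\sigma_k(T)$ length $\delta$. Its vertices correspond to points of $T$ that form a $2\delta$-net, and distances between these points are changed by at most $2\delta$. So $\sigma_k(T)$ is within $O(\delta)$ of $T$. Also, the event $\{H>m\delta\}$ is determined by $\sigma_k$ when $k\ge m$. Finally, $\Lambda N(H>k\delta)\to0$ as $k\to\infty$. The lemma follows on taking $\delta=s/m$, and letting $n$, then $k$, then $m$ tend to infinity.
\end{proof}

\section{Necessary Conditions}\label{sec:nec}

Throughout this section $D$ is critical and $x\in D$. Let $Z_t$ be the number of particles alive at time $t$.

\begin{lemma}\label{lem:subexp}
We have $\EE_xZ_t\le C(1+t)^{d/2}$ and $\PP_x(H>t)\ge e^{-o(t)}$.
\end{lemma}

\begin{proof}
For $t\ge1$, the kernel $P_t(x,\cdot)$ is bounded in $L^2$, because $P_{t-1}$ is a contraction. By Cauchy--Schwarz its integral over $B(x,3t)$ is at most $Ct^{d/2}$. Its integral over the complement is bounded, by the Gaussian tail.

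For the second bound, fix $\eta>0$. Choose a bounded smooth domain $D'\subset D$ containing $x$ with $1\le\lambda(D')\le1+\eta$, and let $\vp$ be its first eigenfunction. For the process killed outside $D'$, the sum of $\vp$ over the particles at time $t$ has mean at least $e^{-\eta t}\vp(x)$. By the many-to-two formula \cite{HR}, its second moment is
\[
P_t(\vp^2)(x)+2\int_0^tP_r\big((P_{t-r}\vp)^2\big)(x)\,dr\le C(1+t).
\]
By Cauchy--Schwarz, $\PP_x(H>t)\ge ce^{-2\eta t}/(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(i)]
Let $\Theta$ be the limit of \eqref{eq:cond} along $t=t_n$. Fix $S>2$ and write $T|_h$ for a tree cut at height $h$.

The tree $T$ is a rate one Yule tree pruned by a killed Brownian motion running along its branches. Replace $D$ by a large bounded smooth subdomain, and Brownian motion by a random walk on a fine lattice. This gives a Markov chain with killing on a finite set, with generator $Q$ say, and a pruned Yule tree $T'$. The Yule tree cut at height $St$ is finite and has finite mean length. By Donsker's theorem and Lemma \ref{lem:subexp}, we can therefore choose the approximation, depending on $t$, with two properties. First, $T'|_{St}$ and $T|_{St}$ can be coupled to lie within distance one with probability at least $1-e^{-t}$. Second, $T'|_{St}$ has mean length at most $Ct^{d/2+1}$.

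Let $N$ be a Feller measure with $M=Q+\Id$ on $[0,St]$ and $M=-\Id$ at large heights. Below height $St$, it is the L\'evy tree measure with mechanism $v^2-v$, pruned by the chain. We use the backbone decomposition of this L\'evy tree measure \cite{DW}. It is the sum of two parts. The first is the measure $N^-$ with mechanism $v^2+v$, which satisfies $N^-(H>h)=1/(e^h-1)$. The second is a probability measure, under which the tree is a rate one Yule tree with further trees grafted on it at rate $2N^-$ per unit length.

After pruning, the Yule backbone becomes $T'$. Fix $\eps>0$. Outside a set of $N$-measure at most $Ct^{d/2+1}e^{-\eps t}+e^{-t}$, the tree cut at height $St$ either has height at most $\eps t$, or lies within $\eps t+1$ of $T|_{St}$. By Lemma \ref{lem:subexp}, this exceptional measure is $o(\PP_x(H>t))$. Hence, if $a\in(1,S)$ is not an atom of $H$ under $\Theta$,
\[
\frac{N\big((T/t)|_S\in\cdot\,;\,H>at\big)}{\PP_x(H>t)}\longrightarrow\Theta\big(T|_S\in\cdot\,;\,H>a\big).
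\]
Since $\Theta(H\ge S)\to0$ as $S\to\infty$, it follows that $\Theta(T/a\in\cdot\mid H>a)\in\FF$ for such $a$ close to one. Letting $a\downarrow1$ gives $\Theta\in\FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}(i)]
For all but countably many $r\ge1$, we have $\PP_x(H>rt)/\PP_x(H>t)\to\Theta(H>r)$, and the limit is positive for $r$ near one. By \cite[Theorem 1.4.1]{BGT}, the survival probability is regularly varying and $\Theta(H>r)=r^{-\gamma}$. Here $\gamma>0$ because $\Theta$ lives on compact trees. Comparing the limits along $t$ and $rt$ shows that $\Theta$ is self-similar, and $\Theta\in\FF$ by Theorem \ref{thm:class}(i).

It remains to show that $u_t(x):=\PP_x(H>t)\le C_d\,t^{d/6-1}$ for $t\ge 1$. By monotone approximation we may assume that $D$ is bounded and smooth, with $\lambda(D)\ge1$. Let $0\le\zeta\le1$ equal one on $B(x,\sqrt t)$ and vanish outside $B(x,2\sqrt t)$, with $|\nabla\zeta|\le C/\sqrt t$. Set $Y(r)=\int u_r^2\zeta^6$. Using $\int|\nabla(u\zeta^3)|^2\ge2\int u^2\zeta^6$ and then Young's inequality,
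\[
Y'\le\int u^2|\nabla\zeta^3|^2-2\int u^3\zeta^6\le Ct^{d/2-3}-\int u^3\zeta^6 .
\]
By H\"older's inequality the last integral is at least $ct^{-d/4}Y^{3/2}$, so $Y(t)\le Ct^{d/2-2}$. Integrating over $[t,2t]$, and using that $u$ decreases in time, gives $\int u_{2t}^3\zeta^6\le Ct^{d/2-3}$. Hence $u_{2t+1}(x)\le P_1u_{2t}(x)\le Ct^{d/6-1}+Ce^{-t/4}$.
\end{proof}

\section{Approximating Feller Measures}\label{sec:feller}

Call a Feller measure \emph{terminating} if $M(\tau)=-c\,\Id$ for some $c>0$ and all large $\tau$. Since trees are compact, the conditioned terminating measures are dense in $\FF$.

Call a Feller measure \emph{tree-like} if $M$ is constant, $I$ is a finite rooted tree and the initial type is its root, and the entries of $M$ are as follows: $M_{ii}<0$ for all $i$, $M_{ij}>0$ when $j$ is a child of $i$, and all other entries vanish.

\subsection{Reduction to tree-like measures}

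\begin{lemma}\label{lem:clock}
Every terminating Feller measure is a strong limit of tree-like ones.
\end{lemma}

\begin{proof}
Suppose that $M(\tau)=-c\,\Id$ for $\tau\ge S$, with $S$ an integer. We may take the state space to be $I\times[0,S]$. For a large integer $r$, define a constant matrix $M^r$ on the types $(i,\tau)$ with $\tau\in r^{-1}\mathbb Z\cap[0,S]$ by
\[
M^rf(i,\tau)=r\big(f(i,\tau+\tfrac1r)-f(i,\tau)\big)+\sum_jM_{ij}(\tau)f(j,\tau+\tfrac1r)\quad(\tau<S),\qquad M^rf(i,S)=-cf(i,S).
\]
Its off-diagonal entries are non-negative and its row sums are bounded uniformly in $r$. So hypothesis (a) of Lemma \ref{lem:crit} holds. As input pairs we take the evaluations at $(i,\tau_r)$ and $(i,\tau)$, for all sequences $\tau_r\to\tau$. Then $f_r\to f$ means uniform convergence to a continuous function.

The first term of $M^r$ generates a Poisson clock stopped at $S$. On continuous functions, its semigroup converges uniformly to the translation $\tau\mapsto\min(\tau+s,S)$. The remaining part of $M^r$ is uniformly bounded and converges to $M$. Write Duhamel's formula for $U^r$ and $U$ relative to these two semigroups. Gronwall's lemma then gives $U^r_sf_r\to U_sf$, so Lemma \ref{lem:crit} yields $N^r_{i,0}\to N_{i,0}$.

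Let $\sigma_r$ be the time at which the clock reaches $S$. It is a sum of $rS$ exponential variables of rate $r$. For $s\ge1$,
\[
N^r_{i,0}(H>s)\le C\big(e^{(s-1)M^r}1\big)(i,0)\le C(1+C/r)^{rS}\,e^{-cs}\,\EE e^{c\sigma_r}\le C'e^{-cs}.
\]
Thus \eqref{eq:dom} holds and the convergence is strong.

Finally, $M^r$ has a negative diagonal, and its positive entries only lead from one value of $\tau$ to the next. Replace the types by the paths from $(i,0)$ along positive entries. This gives a tree-like measure. On functions of the endpoint of the path its semigroup agrees with $U^r$, so by Lemma \ref{lem:crit} this measure is $N^r_{i,0}$.
\end{proof}

\subsection{Self-similar laws}

A self-similar law $\Theta$ of index $\gamma$ extends uniquely to a measure $\NN$ on trees of positive height such that $\NN(\,\cdot\,;H>1)=\Theta$ and $\NN(F(rT))=r^\gamma\NN(F)$ for all $r>0$. For a measure $N$ on $\TT$, let
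\[
\mathrm{err}_\eps(N):=\sup_F|N(F)-\NN(F)|,
\]
where $F$ ranges over $1$-Lipschitz functions bounded by one that vanish outside $\{\eps<H<1\}$.

If $\Theta\in\FF$, we can approximate $\NN$ above any fixed height by Feller measures. However, the approximations might have far too many small trees. The next lemma removes them.

\begin{lemma}\label{lem:env}
Let $\Theta\in\FF$ be self-similar with index $\gamma>1$. There are terminating Feller measures $N_j$ such that $\mathrm{err}_\eps(N_j)\to0$ for every $\eps>0$, and
\begin{equation}\label{eq:env}
N_j(H>s)\le C_\gamma\,\frac{s^{-\gamma}}{1+s}\qquad\text{for all $j$ and }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in(0,1/10)$. By scaling, there is a Feller measure $N$ whose restriction to $\{H>a\}$ is within $a$ of that of $\NN$ in the bounded Lipschitz norm, and which satisfies $N(H>s)\le2s^{-\gamma}$ on $[a,1]$.

Modify $M$ above height one, so that $M(\tau)=-c(\tau)\Id$ for $\tau\ge5/4$, with $c(\tau)\ge0$ and $c(\tau)=c$ for $\tau\ge3/2$. Then for $s\ge2$ we have $N(H>s)\le Cc/(e^{c(s-3/2)}-1)$, with $C$ independent of $c$. For large $c$ this is at most $s^{-\gamma-1}$. On $[1,2]$ we still have $N(H>s)\le2$.

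Next we compress the bottom of the tree. Let $C_N=\sup_{h\le a}hN(H>h)<\infty$, and choose $\eta\in(0,1)$ with $C_N\eta\le1$. Move each point of height $h$ to height $\theta(h)$. Here $\theta$ is an increasing $C^2$ diffeomorphism of $[0,\infty)$ with $\theta(h)\le h$, $\theta(h)=\eta h$ on $[0,a]$, and $\theta(h)=h$ for $h\ge3a$. The result is a terminating Feller measure, with tail $N(H>\theta^{-1}(s))$.

For $\eta a\le s\le1$, this tail is at most $2s^{-\gamma}$, because $\theta^{-1}(s)\ge\max(s,a)$. For $s<\eta a$, it is at most $C_N\eta/s\le s^{-\gamma}$. This proves \eqref{eq:env}. The compression moves each tree by $O(a)$, so for $a<\eps$ the new measure has $\mathrm{err}_\eps=O(a\eps^{-\gamma})$. Let $a\to0$.
\end{proof}

\subsection{Stable trees}

\begin{propn}\label{prop:stable}
For $\alpha\in(1,2)$, the $\alpha$-stable tree conditioned on $\{H>1\}$ belongs to $\FF$.
\end{propn}

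\begin{proof}
Given positive numbers $b,c_j,\beta_j$ for $1\le j\le m$, and a parameter $n$, consider the system
\[
\dot v_0=\sum_jc_j(v_j-v_0)-bv_0^2,\qquad \dot v_j=n\,(v_0-v_j-\beta_jv_j^2).
\]
Multiplying each coordinate by a constant brings it to the form \eqref{eq:ode}, so its flow is the semigroup of a family of Feller measures. Constants and a fixed multiple of $1/s$ are supersolutions for all $n\ge1$. This gives compactness of the trees and hypothesis (a) of Lemma \ref{lem:crit}.

Let $z(y)\ge0$ solve $z+z^2=y$, and put $q(y)=y-z(y)$. The function $q$ is convex, satisfies $q(y)\le\min(y,y^2)$, and is equivalent to $y^2$ at zero. For bounded initial data, $v_0$ is Lipschitz uniformly in $n$. The equation for $v_j$ then gives
\[
\big|v_j(s)-\beta_j^{-1}z(\beta_jv_0(s))\big|\le Ce^{-ns}+C/n .
\]
So as $n\to\infty$, $v_0$ converges to the solution of $\dot v=-\psi(v)$, where
\begin{equation}\label{eq:psi}
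\psi(v)=bv^2+\sum_jc_j\beta_j^{-1}q(\beta_jv).
\end{equation}
This is a critical branching mechanism, since $z$ is a Bernstein function with $z'(0)=1$. Apply Lemma \ref{lem:crit} with evaluation at type $0$ as the only input pair. It shows that the conditioned $\psi$-L\'evy tree is in $\FF$.

By scaling, $\int_0^\infty\beta^{-1}q(\beta v)\,\beta^{-\alpha}d\beta=C_\alpha v^\alpha$ with $0<C_\alpha<\infty$. Replace the part of the integral over $(0,1/k)$ by its upper bound $v^2\int_0^{1/k}\beta^{1-\alpha}d\beta$. Replace the part over $[1/k,k]$ by a fine upper Riemann sum, noting that $\beta^{-1}q(\beta v)$ increases in $\beta$, and drop the rest. This gives mechanisms $\psi_k$ of the form \eqref{eq:psi} that converge locally uniformly to $C_\alpha v^\alpha$. They satisfy $\psi_k(v)\ge cv^\alpha$ for $v\ge1$, which gives hypothesis (a). A second application of Lemma \ref{lem:crit} finishes the proof. The constant $C_\alpha$ only multiplies the excursion measure by a constant.
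\end{proof}

\section{Chambers}\label{sec:chamber}

We now build bounded domains that imitate a given Feller measure at one time scale. Fix a small constant $w\in(0,1/4)$, to be specified in Section \ref{sec:glue}, and put
\[
S^+=\{y\in\R^d:|y|=w,\ y_1>0\},\qquad\kappa=\max(0,2-d/2).
\]
We write $\cG_G(y,z)=\int_0^\infty P_r(y,z)\,dr$ for the Green function of the branching process in a domain $G$.

\begin{defn}
A \emph{chamber} of scale $t$ and size $\Gamma$ is a bounded domain $G\subset\{y_1>0\}$, together with a function $b$ on $S^+$, such that the following hold for branching Brownian motion in $G$.
\begin{enumerate}[\rm(C1)]
\item $G$ contains $\{|y|<2w,\ y_1>0\}$, and $y_1^2+y_2^2\le\Gamma^2$ on $G$.
\item $1<\lambda(G)\le1+\Gamma/t$, and $P_r1\le\Gamma e^{-r/(\Gamma t)}$ for all $r\ge0$.
\item $\cG_G(y,z)\le\Gamma t^\kappa(\log t)^2$ whenever $|y-z|\ge w/4$.
\item $\PP_y(H>r)\le\Gamma y_1r^{-1}e^{-r/(\Gamma t)}$ for $y\in S^+$ and $r\ge2$.
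\item $b_*y_1\le b(y)\le2b_*y_1$ on $S^+$, for some number $b_*\in[1/\Gamma,\Gamma]$.
\end{enumerate}
For a probability measure $\nu$ on $S^+$, we set
\[
N^{G,\nu}=\int\nu(dy)\,\frac{t}{b(y)}\,\PP_y(T/t\in\cdot\,;\,H>2).
\]
A Feller measure $N$ is \emph{realisable} if there are chambers $G_t$ of a fixed size and of every large scale $t$, such that $N^{G_t,\nu}\to N$ strongly as $t\to\infty$, uniformly in $\nu$.
\end{defn}

\begin{propn}\label{prop:chamber}
Every tree-like Feller measure is a strong limit of realisable ones.
\end{propn}

The rest of this section proves the proposition. Fix a tree-like measure with matrix $M$ and root $\emptyset$. Multiplying the measure by a constant only changes $b$, so we assume it is $N_\emptyset$. In this section constants may depend on the rooms below, but not on $t$.

\subsection{Rooms and walls}

Suppose that the tree $I$ has depth $p_0$, and that each vertex has at most $m\ge1$ children. To a vertex $i$ of depth $p$ we assign an open rectangle $R_i\subset\R^2$, its \emph{room}, of height $4(2m)^{p_0-p}$. The left side of $R_\emptyset$ is centred at the origin, and its width is chosen so that $\lambda(R_\emptyset)=1$. This width exceeds $2$.

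If $j$ is a child of $i$, the left side $\Sigma_j$ of $R_j$ is placed within the right side of $R_i$, away from the corners and from the other children of $i$. The width of $R_j$ is at least $4$, so that $\lambda(R_j)<1$. We also take it so large that $|R_i|/|R_j|\le\eps$. The rooms are disjoint. Let $\Sigma$ be the union of the open segments $\Sigma_j$, and let $\Omega$ be the union of $\Sigma$ and the rooms.

Let $\vp_i$ be the first eigenfunction of $R_i$, with unit $L^2$ norm and extended by zero. Then $\omega_i:=\int\vp_i^3$ is a universal constant times $|R_i|^{-1/2}$. Define a symmetric matrix $A$ by
\[
A_{ii}=-M_{ii},\qquad A_{ij}=A_{ji}=-M_{ij}\,\omega_j/\omega_i\quad\text{for $j$ a child of $i$},
\]
with all other entries zero. Set
\[
\tilde M_{ij}=-\omega_iA_{ij}\,\omega_j^{-1}.
\]
The off-diagonal entries of $A$ are $O(\sqrt\eps)$, so $A$ is positive definite for small $\eps$. The matrix $\tilde M$ agrees with $M$, except that $\tilde M_{ji}=M_{ij}|R_i|/|R_j|=O(\eps)$ when $j$ is a child of $i$.

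As $\eps\to0$, the Feller measure $\tilde N_\emptyset$ with matrix $\tilde M$ converges to $N_\emptyset$ by Lemma \ref{lem:crit}. The eigenvalues of $M$ are negative, so \eqref{eq:dom} holds and the convergence is strong. It therefore suffices to fix a small $\eps$ and to show that $\tilde N_\emptyset$ is realisable.

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the span of the $\vp_i$. We regard $A$ as an operator on this span.

\begin{lemma}\label{lem:planar}
There are domains $\Omega_t$, obtained from $\Omega$ by removing finitely many disjoint closed discs that avoid the unit disc, with the following property. Let $L_t=-\frac12\Delta-1$ on $\Omega_t$ with Dirichlet conditions, and extend its semigroup by zero to $L^2(\Omega)$. Then $t\inf\operatorname{spec}L_t$ converges to the smallest eigenvalue of $A$, and
\begin{equation}\label{eq:norm}
\sup_{s\ge s_0}\big\|e^{-stL_t}-e^{-sA}\Pi\big\|_{L^2\to L^2}\to0\qquad\text{for every }s_0>0 .
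\end{equation}
\end{lemma}

\begin{proof}
We first obtain these properties using a potential. Let $J_i=\frac12|\partial_n\vp_i|$ on $\partial R_i$. For a child $j$ of $i$, choose $\beta_j>0$ such that $\beta_j^{-1}\int_{\Sigma_j}J_iJ_j=-A_{ij}$, and put $\beta=\beta_j$ on $\Sigma_j$. Let $q\ge0$ be constant on the right half of each room and zero elsewhere, with
\[
\int q\vp_i^2-\int_{\Sigma\cap\partial R_i}\beta^{-1}J_i^2=A_{ii}.
\]
For $a\in\R^I$ write $\vp_a=\sum a_i\vp_i$ and $J_a=\sum a_iJ_i$. Our choices ensure that
\begin{equation}\label{eq:A}
\int q\vp_a^2-\int_\Sigma\beta^{-1}J_a^2=\langle a,Aa\rangle .
\end{equation}
Put $W=1-\lambda(R_i)\ge0$ on $R_i$. On $H^1_0(\Omega)$ consider the forms
\[
\cE_0(f)=\int\Big(\tfrac12|\nabla f|^2+(W-1)f^2\Big),\qquad\cE_t(f)=\cE_0(f)+\frac1t\int qf^2+t\int_\Sigma\beta f^2 .
\]
If $f=\vp_a+\xi$, then Green's formula in each room gives
\begin{equation}\label{eq:exp}
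t\cE_t(f)=t\cE_0(\xi)+\int_\Sigma\big(t^2\beta\xi^2-2tJ_a\xi\big)+\int qf^2 .
\end{equation}

For an upper bound, take $\xi=\zeta/t$, where $\zeta\in C_c^\infty(\Omega)$ approximates $J_a/\beta$ in $L^2(\Sigma)$. By \eqref{eq:A}, the limit of \eqref{eq:exp} is then as close as we wish to $\langle a,Aa\rangle$.

For a lower bound, take $\vp_a=\Pi f$. We claim that
\[
\cE_0(\xi)+C\int_\Sigma\xi^2\ge c\|\xi\|_{H^1}^2\qquad\text{whenever }\Pi\xi=0 .
\]
If not, there are $\xi_k$ of unit $H^1$ norm, with $\Pi\xi_k=0$, whose traces on $\Sigma$ tend to zero and with $\limsup\cE_0(\xi_k)\le0$. Any weak limit $\xi$ has zero trace on $\Sigma$ and $\cE_0(\xi)\le0$, and it is orthogonal to the ground state of each room. Hence $\xi=0$. But then $\xi_k\to0$ in $L^2$, so $\cE_0(\xi_k)\to1/2$, a contradiction.

Insert the claim in \eqref{eq:exp}, and minimise the integrand on $\Sigma$ pointwise. Using also $\int qf^2\ge\int q\vp_a^2-t^{-1/2}|a|^2-Ct^{1/2}\|\xi\|_2^2$, we obtain
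\[
t\cE_t(f)\ge\langle a,Aa\rangle-o(1)|a|^2+\tfrac c2\,t\|\xi\|_{H^1}^2 .
\]
By the min--max principle, the first $|I|$ eigenvalues of $t\cE_t$ converge to those of $A$, and the next one tends to infinity. Along subsequences, the first $|I|$ eigenfunctions converge in $L^2$ to an orthonormal eigenbasis of $A$. This gives the conclusions of the lemma for the operator associated with $\cE_t$.

That operator is $-\frac12\Delta-1+\mu_t$, where $\mu_t$ is the sum of $(W+q/t)\,dy$ and $t\beta$ times length measure on $\Sigma$. This is a finite positive measure that charges no polar set and vanishes on the left half of $R_\emptyset$.

We now apply the main theorem of \cite{DMM}. For such a measure $\mu$, it provides domains $\Omega^h$ obtained from $\Omega$ by removing one closed disc from the interior of each square of a grid of mesh $1/h$ that lies in $\Omega$ and is charged by $\mu$. The Dirichlet inverses $(-\Delta_{\Omega^h})^{-1}$ converge strongly on $L^2(\Omega)$ to $(-\Delta+\mu)^{-1}$ as $h\to\infty$. The convergence holds in norm, since these operators are self-adjoint and uniformly bounded from $L^2$ to $H^1_0$. Take $\mu=2\mu_t$, and let $\Omega_t=\Omega^h$ with $h=h(t)$ sufficiently large.
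\end{proof}

\subsection{Linear estimates}

When $d>2$ we use the remaining coordinates to enlarge the rooms, which reduces the Green function. Put
\[
n=d-2,\qquad\ell=\frac{\sqrt t}{\log t},\qquad\theta=\Big(1-\frac{n\pi^2}{2\ell^2}\Big)^{-1/2},\qquad G_t=\theta\Omega_t\times(-\ell/2,\ell/2)^n .
\]
The mean semigroup factorises as $P_r=P^{(1)}_r\otimes P^{(2)}_r$. Up to the dilation, $P^{(1)}_r=e^{-r\theta^{-2}L_t}$. The semigroup $P^{(2)}$ is that of the cube, normalised to fix its ground state $\psi$. Its spectral gap is of order $\ell^{-2}\gg1/t$.

We identify $G_t$ by dilation with a subset of $\Omega\times(-\frac12,\frac12)^n$, and take $L^2$ norms there. Particles started in a hole die at once. Let $\Phi_i=\vp_i\otimes\psi$, with unit norm. Since $\theta\to1$, \eqref{eq:norm} holds for $P_{ts}$, with $\Pi$ now the projection onto the span of the $\Phi_i$. We redefine $\omega_i=\int\Phi_i^3$. This multiplies all the $\omega_i$ by the same constant and leaves $\tilde M$ unchanged. Finally, we set $b=\Phi_\emptyset/\omega_\emptyset$ on $S^+$. Properties (C1) and (C5) are then clear.

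The kernel of $P^{(1)}_r$ is at most $Ce^{-r/(Ct)}$ for $r\ge1$. In the original coordinates, the kernel of $P^{(2)}_r$ is at most $C\min(r,\ell^2)^{-n/2}$, and $P^{(2)}_r1\le C$. Together with the Gaussian bound for $r\le1$, these estimates give (C2) and (C3).

Near the origin $\Omega_t$ has a flat boundary and no holes. Suppose that $F$ solves the equation of $P^{(1)}$ in the unit half-disc for times in $[0,1]$, and vanishes on the flat side. By odd reflection and the interior gradient estimate,
\begin{equation}\label{eq:flat}
|F(1,y)|\le Cy_1\sup_{r\le1}\|F(r)\|_{L^2}\qquad\text{for }|y|\le w .
\end{equation}
Consequently, for $y\in S^+$,
\begin{equation}\label{eq:ker}
P_r1(y)\le Cy_1e^{-r/(Ct)}\quad(r\ge1),\qquad|P_rf(y)|\le Cy_1\|f\|_2\quad(r\ge\ell^2+1).
\end{equation}

\subsection{The nonlinear limit}

Let $u_r(y)=\PP_y(H>r)$. We first show that
\begin{equation}\label{eq:sup}
\|u_r\|_\infty\le C/r .
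\end{equation}
Since $\lambda(G_t)>1$ and the reference measure has bounded mass, $\frac{d}{dr}\|u\|_2^2\le-2\int u^3\le-c\|u\|_2^3$. Hence $\|u_r\|_2\le C/r$. For $r\ge2\ell^2+2$, \eqref{eq:sup} follows from $u_r\le P_{r/2}u_{r/2}$.

For $2\le r\le2\ell^2+2$, ignore the killing in the last $n$ coordinates. The resulting planar process has $L^2$ growth rate at most $C/\ell^2$. The same differential inequality, with this extra term, bounds the $L^2$ norm of its survival probability by $C/r$. One unit of time then gives the uniform bound. For $r\le2$ there is nothing to prove.

Property (C4) follows from \eqref{eq:sup}, \eqref{eq:ker} and $u_r\le P_{r/2}u_{r/2}$. So $G_t$ is a chamber of a fixed size.

We now apply Lemma \ref{lem:crit} to the rescaled branching Brownian motion in $G_t$ and the Feller family $(\tilde N,\tilde U)$. The input pairs are $f\mapsto\omega_i\langle f,\Phi_i\rangle$ and evaluation at $i$. Hypothesis (a) is \eqref{eq:sup}, and (c) is clear.

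To check (b), let $f_t\to f$, and put $V_t(s)=U^t_sf_t$. This is bounded uniformly in $s$ and $t$, by (C2) and \eqref{eq:duh}. Let $v(s)=\tilde U_sf$ and $V(s)=\sum_iv_i(s)\Phi_i/\omega_i$. The $\Phi_i$ have disjoint supports, so $\Pi(V^2)=\sum_iv_i^2\Phi_i/\omega_i$. By the definition of $\tilde M$ and \eqref{eq:duh},
\[
V_t(s)=P_{ts}f_t-\int_0^sP_{t(s-\sigma)}V_t(\sigma)^2\,d\sigma,\qquad
V(s)=e^{-sA}V(0)-\int_0^se^{-(s-\sigma)A}\,\Pi\big(V(\sigma)^2\big)\,d\sigma .
\]
Since $\Pi f_t\to V(0)$, \eqref{eq:norm} and Gronwall's lemma give $\|V_t(s)-V(s)\|_2\to0$ for every $s>0$. This proves (b).

It remains to evaluate $V_t(s)$ at $y\in S^+$. Fix a small $\delta>0$. By \eqref{eq:duh} and \eqref{eq:ker},
\[
V_t(s)(y)=(1+O(\delta))\big(P_{t\delta}V(s-\delta)(y)+o(y_1)\big).
\]
By \eqref{eq:norm}, for $r\in[t\delta-1,t\delta]$ the function $P^{(1)}_r\vp_i$ is within $O(\delta)+o(1)$ of $\vp_i$ in $L^2$. In the unit half-disc, $\vp_\emptyset$ is a stationary solution and the other $\vp_i$ vanish. So \eqref{eq:flat} applies to $P_r^{(1)}\vp_i-\vp_i$, and gives $P_{t\delta}\Phi_i(y)=\Phi_i(y)+y_1(O(\delta)+o(1))$. Letting $t\to\infty$ and then $\delta\to0$, we conclude that
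\[
V_t(s)(y)/b(y)\to v_\emptyset(s)\qquad\text{uniformly on }S^+ .
\]
Thus, for any probability measures $\nu_t$ on $S^+$, the measures $b^{-1}\nu_t$ and evaluation at $\emptyset$ form an admissible pair. Lemma \ref{lem:crit} gives $N^{G_t,\nu_t}\to\tilde N_\emptyset$. By (C4) and (C5), \eqref{eq:dom} holds, so the convergence is strong. Since the $\nu_t$ were arbitrary, it is uniform. This proves Proposition \ref{prop:chamber}. \qed

\section{Connecting the Chambers}\label{sec:glue}

\subsection{The domain}

The \emph{corridor} is the comb
\[
K=\Big(\big((0,\infty)\times(0,4w)\big)\cup\bigcup_{m\ge1}\big((m^2-4w,m^2)\times(0,\infty)\big)\Big)\times(-2w,2w)^{d-2},
\]
and our starting point is $x=(\frac12,2w,0)$. We take $w$ so small that $P_r1\le Ce^{-r}$ in $K$, and that the exit time $\tau$ of Brownian motion from a ball of radius $2w$ satisfies $\EE e^{2\tau}\le2$ from every starting point.

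For $m^3\le k<(m+1)^3$, let $o_k=(m^2,(k-m^3+1)\sqrt m,0)\in\partial K$. The distance from $x$ to $o_k$ inside $K$ is $O(k^{5/6})$. By Harnack's inequality along a chain of balls, $g_k:=\cG_K(x,o_k-\frac w4e_1)$ satisfies $e^{-o(k)}\le g_k\le C$.

Fix $\sigma>0$. Suppose that for $k\ge k_0$ we are given:
\begin{itemize}
\item scales $t_k\ge2^k$, with $t_{k+1}\ge2t_k$;
\item chambers $(G_k,b_k)$ of scale $t_k$ and size $\Gamma_k\le k^{1/7}$;
\item radii $\rho_k>0$ such that
\begin{equation}\label{eq:door}
\rho_k^d\,t_k^\kappa\le t_k^{-\sigma}.
\end{equation}
\end{itemize}
We are free to increase $k_0$, and do so without comment. Translate $G_k$ by $o_k$. The chambers are then disjoint from each other and from $K$. Let the \emph{door} $O_k$ be the open $(d-1)$-dimensional disc of radius $\rho_k$ about $o_k$ in the wall between $K$ and $G_k$. Our domain is
\[
D=K\cup\bigcup_{k\ge k_0}(G_k\cup O_k).
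\]
Let $S_k^+$ and $S_k^-$ be the halves of the sphere $\partial B(o_k,w)$ lying in $G_k$ and in $K$. Near $o_k$, we write $y_1$ for the signed distance to the wall. Set
\[
p_k=\rho_k^d\,g_k .
\]
In this section constants do not depend on $k$ or on the chambers.

We cut the tree $T$ into \emph{pieces} along successive stopping lines. Each piece consists of a particle and its descendants, up to the moment when they die or are stopped. Each stopped particle starts a new piece, of the next generation.
\begin{itemize}
\item A \emph{corridor piece} starts at $x$ or on some $S_k^-$, and its particles are stopped on hitting any door.
\item A \emph{door piece} of index $k$ starts on $O_k$, and its particles are stopped on $S_k^+\cup S_k^-$.
\item A \emph{chamber piece} of index $k$ starts on $S_k^+$, and its particles are stopped on $O_k$.
\end{itemize}
A chamber piece started at $y$ has the law $\PP_y^{G_k}$ of the tree of branching Brownian motion in $G_k$. Let $\mu_k$ be the mean measure of the starting points of the chamber pieces of index $k$. The mean measure of all chamber pieces is then
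\[
\MM=\sum_k\int\mu_k(dy)\,\PP^{G_k}_y(T\in\cdot).
\]
The following proposition says that a tall tree looks like a single chamber piece. We call a quantity \emph{negligible} if it is $O(t^{-A})$ for every $A$.

\begin{propn}\label{prop:glue}
The domain $D$ is critical, $T$ is almost surely compact, and $\int y_1\,d\mu_k\asymp p_k$. Moreover, there is $\sigma_0>0$ such that the following holds for every $\eta\in(0,1/10)$ and every test function $F$ vanishing on $\{H\le\eps\}$. Up to a negligible term,
\begin{equation}\label{eq:glue}
\big|\EE_xF(T/t)-\MM(F(T/t))\big|\le C_F\,t^{-\eta/2}\,\MM(H>\eps t/2)+C_F\,t^{-1+\eta-\sigma_0}\sum_{k:\,t_k>t^{1-2\eta}}\Gamma_kp_k .
\end{equation}
\end{propn}

\subsection{Counting pieces}

We use two standard facts. The first is the boundary Harnack inequality. Let $f\ge0$ solve $\frac12\Delta f+f=0$ in a half-ball of fixed radius $2a\le2w$, and vanish on its flat side. Then on the half-ball of radius $a$, $f(y)$ is comparable to $|y_1|$ times the value of $f$ at distance $a$ along the axis. The second is that the mean number of particles killed on a flat part of the boundary is the integral over that part of half the normal derivative of the Green function.

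Let $h_k(y)$ be the mean number of particles stopped on $O_k$ in a corridor piece started from $y$. Then $\sum_kh_k\le C$ on $K$. The two facts give
\begin{equation}\label{eq:h}
h_k(x)\asymp\rho_k^{d-1}g_k,\qquad\sup_{S_m^-}h_k\le e^{o(m)}h_k(x)\quad\text{uniformly in }k .
\end{equation}
The first estimate also holds for the concentric disc of radius $\rho_k/2$. The second follows from a Harnack chain if $k\ne m$, and from $h_m\le C\rho_m^{d-1}$ on $S_m^-$ if $k=m$.

In the same way, by (C3), a particle in a chamber piece of index $k$ has at most
\begin{equation}\label{eq:return}
\rho_k^{d-1}t_k^{\kappa+o(1)}
\end{equation}
descendants stopped on $O_k$ on average, provided that it is at distance at least $w$ from $o_k$. From an arbitrary position the bound is twice \eqref{eq:return} plus $2$.

\begin{lemma}\label{lem:door}
The mean number of stopped particles in a door piece of index $k$ is at most $C\rho_k$. If the piece starts within $\rho_k/2$ of $o_k$, then the sum of $y_1$ over its particles stopped on $S_k^+$ has mean at least $c\rho_k$.
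\end{lemma}

\begin{proof}
For $y\in D\cap B(o_k,w)$, let $f(y)\le2$ be the mean number of particles reaching the sphere from $y$, and put $f_*=\sup_{O_k}f$. Stop the particles when they first hit the hyperplane of the wall. For $|y-o_k|\le w/4$ this gives $f(y)\le C|y_1|+\pi(y)f_*$, where $\pi(y)$ is the mean number stopped on $O_k$.

By the many-to-one formula and Cauchy--Schwarz, $\pi(y)^2$ is at most twice the harmonic measure of $O_k$ in the half-space. So there is a constant $J$ such that $\pi\le1/3$ when $|y-o_k|=J\rho_k$. Running the process from $O_k$ to this smaller sphere gives $f_*\le2(CJ\rho_k+f_*/3)$. This is the first claim.

For the second, follow a single Brownian path. With probability bounded below, it leaves the ball of radius $\rho_k/2$ around its starting point with $y_1\ge\rho_k/4$. From then on, $y_1$ is a bounded martingale until the path leaves the half-ball.
\end{proof}

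Consider a door piece of index $m$, and the door pieces that come next along each line of descent. By Lemma \ref{lem:door}, \eqref{eq:h}, \eqref{eq:return} and \eqref{eq:door}, the mean number of these with index $k$ is at most
\begin{equation}\label{eq:step}
\eps_m\big(h_k(x)+1_{\{k=m\}}\big),\qquad\text{where }\eps_m=t_m^{-\sigma/(2d)} .
\end{equation}
The first term counts returns through the corridor, and the second counts returns through the chamber. For large $k_0$ we have $\sum_m\eps_mh_m(x)+\sup_m\eps_m\le1/4$. By induction, the mean number of door pieces of index $k$ that are the $j$th door piece on their line is at most $4^{1-j}h_k(x)$. We record four consequences.

\begin{enumerate}[(P1)]
\item The mean number of pieces of generation greater than $L$ is at most $C2^{-L}$.
\item We have $cp_k\le\int y_1\,d\mu_k\le\mu_k(S_k^+)\le Cp_k$.
\item For any set $\mathcal I$ of indices, the mean number of chamber pieces of index $k$ that descend from a chamber piece with index in $\mathcal I$ is at most $Cp_k\sum_{m\in\mathcal I}\eps_m$.
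\item A particle at any position, in a piece of any kind, has at most $C$ later chamber pieces descending from it on average.
\end{enumerate}

Here (P1) is immediate, since every second piece on a line is a door piece. Property (P2) follows from \eqref{eq:h} and Lemma \ref{lem:door}.

For (P3), iterating \eqref{eq:step} shows that a door piece of index $m$ has at most $C\eps_m(h_k(x)+1_{\{k=m\}})$ later door pieces of index $k$ on average. There are at most $2h_m(x)$ door pieces of index $m$ on average. Now sum over $m\in\mathcal I$ and apply Lemma \ref{lem:door}.

For (P4), let $X_m$ be the largest possible mean number of chamber pieces descending from a door piece of index $m$, counted up to some fixed generation. Splitting at the first return to a door gives $X_m\le C\rho_m(1+\sup_jX_j)+\eps_mX_m$. Hence $X_m\le C\rho_m$, uniformly in the generation. Property (P4) follows from this, $\sum_kh_k\le C$, \eqref{eq:return} and \eqref{eq:door}.

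\subsection{Proof of Proposition \ref{prop:glue}}

By (P1) there are finitely many pieces. Each piece is finite, so $T$ is compact. The mean total time spent by particles near $x$ is also finite. If $\lambda(D)<1$, the process in some bounded subdomain containing $x$ would be supercritical and this mean would be infinite. So $\lambda(D)\ge1$. Also $\lambda(D)\le\lambda(G_k)\to1$, so $D$ is critical.

We turn to \eqref{eq:glue}. Put $s=t^{1-\eta}$ and $L=(\log t)^2$. Call a piece \emph{tall} if its height exceeds $s$, and call a chamber piece \emph{large} if its scale $t_k$ exceeds $t^{1/4}$.

The following kinds of pieces have negligible mean number:
\begin{enumerate}[(a)]
\item pieces of generation greater than $L$, and chamber pieces of index $k>L$;
\item tall pieces, other than chamber pieces with $t_k>t^{1-2\eta}$;
\item chamber pieces that start after time $t^{1/2}$ and do not descend from a large chamber piece.
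\end{enumerate}
For (a), use (P1), (P2) and $p_k\le C2^{-\sigma k}$. For (b), use (C2) and the exponential decay of $P_r1$ in $K$ and in a ball of radius $w$. For (c), either the generation exceeds $L$, or the ancestral line spent time more than $t^{1/3}$ in a single piece that is not a large chamber piece. The mean number of particles still alive in such pieces, a time $t^{1/3}$ after the piece started, is negligible by the same decay estimates. Each of these particles has boundedly many later chamber pieces on average, by (P4).

Let $Y_1$ be the number of tall chamber pieces with $k\le L$ and $t_k>t^{1-2\eta}$ that start before time $t^{1/2}$ and do not descend from a large chamber piece. Let $Y_2$ be the number of all other tall pieces, and put $Y=Y_1+Y_2$. Define
\[
\Xi=\frac1s\sum_{k:\,t_k>t^{1-2\eta}}\Gamma_kp_k .
\]
By (C4), (P2), (P3) and the list above,
\[
\EE_xY_1\le C\,\Xi,\qquad\EE_xY_2\le Ct^{-\sigma/(8d)}\,\Xi+\text{negligible}.
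\]

Two pieces counted by $Y_1$ must descend from the two children of a branching event. This event occurs before time $t^{1/2}$, on a line that has not yet entered a large chamber piece. For a particle $v$ on such a line at time $r$, let $f_r(v)$ be the conditional mean number of pieces counted by $Y_1$ that descend from it. By (P4) and (C4), $f_r(v)\le CL/s$. Also $\EE_x\sum_vf_r(v)\le\EE_xY_1$. Since branching occurs at rate one,
\[
\EE_x\big[Y_1(Y_1-1)\big]=2\int_0^{t^{1/2}}\EE_x\sum_vf_r(v)^2\,dr\le\frac{CLt^{1/2}}{s}\,\EE_xY_1\le Ct^{-1/4}\,\Xi .
\]
Now $Y1_{\{Y\ge2\}}\le Y_1(Y_1-1)+2Y_2$. So with $\sigma_0=\min(\frac14,\frac{\sigma}{8d})$,
\begin{equation}\label{eq:two}
\EE_x[Y;\,Y\ge2]\le Ct^{-\sigma_0}\,\Xi+\text{negligible}.
\end{equation}

Finally, we compare $F(T/t)$ with the sum of $F(T'/t)$ over all pieces $T'$. For large $t$ only tall pieces contribute to this sum, and by (b) its mean is $\MM(F(T/t))$ up to a negligible term. The event $\{Y\ge2\}$ is controlled by \eqref{eq:two}. By (a), we may also assume that all pieces have generation at most $L$.

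If $Y=0$, then $H\le(L+1)s<\eps t$ and both quantities vanish. If $Y=1$, then $T$ is within distance $2(L+1)s$ of its tall piece. The two quantities then differ by at most $C_FLs/t\le C_Ft^{-\eta/2}$, and they both vanish unless the tall piece has height greater than $\eps t/2$. Taking expectations gives \eqref{eq:glue}. \qed

\section{Proofs of the Main Results}\label{sec:proofs}

In the setting of Section \ref{sec:glue}, let $\nu_k$ be the probability measure proportional to $b_k\mu_k$. Write $N_k=N^{G_k,\nu_k}$, and let $b_{*,k}$ be the number in (C5). For a test function $F$ and large $t$,
\begin{equation}\label{eq:sum}
\MM(F(T/t))=\sum_kW_k\,N_k\big(F(t_kT/t)\big),\qquad W_k:=\frac1{t_k}\int b_k\,d\mu_k\asymp\frac{b_{*,k}\,p_k}{t_k}.
\end{equation}
Note that $\Gamma_k$, $b_{*,k}$ and $g_k$ are all $t_k^{o(1)}$.

\subsection{The universal domain}

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
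By Lemma \ref{lem:clock} and Proposition \ref{prop:chamber}, there is a sequence $(N^{(j)})$ of realisable measures whose conditioned laws are dense in $\FF$. Let $t_k=2^{2^k}$ and $\rho_k=1/t_k$, so that \eqref{eq:door} holds with $\sigma=1$. Let $G_k$ be the chamber of scale $t_k$ associated with $N^{(j(k))}$. We choose $j(k)$ to take every value infinitely often, and to introduce new values so slowly that these chambers exist and have size at most $k^{1/7}$.

Fix $j$ and a test function $F$, and let $t=t_k\to\infty$ through the indices with $j(k)=j$. In \eqref{eq:sum} we have $W_k=t^{-d-1+o(1)}$, and the $k$th term is $W_k(N^{(j)}(F)+o(1))$. The earlier chambers have scale at most $t^{1/2}$, so their contribution is negligible by (C2). By (C4), the later ones contribute at most
\[
Ct^{-1}\sum_{m>k}\Gamma_mp_m\le t^{-2d-1+o(1)} .
\]
The same estimates give $\MM(H>\eps t/2)=O(W_k)$. For $\eta<\min(\sigma_0,1/10)$, the right side of \eqref{eq:glue} is therefore $o(W_k)$. Hence
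\[
W_k^{-1}\,\PP_x(T/t_k\in\cdot)\to N^{(j)},
\]
and $N^{(j)}(\,\cdot\mid H>1)$ is a limit law of $(D,x)$. The set of limit laws is closed among the laws carried by $\{H>1\}$, so it contains $\FF$.
\end{proof}

\subsection{Scaling limits}

\begin{proof}[Proof of Theorem \ref{thm:scaling}(ii)]
Let $\Theta\in\FF$ be self-similar with index $\gamma>1+\kappa=\max(1,3-d/2)$, and let $\NN$ be its extension. Take $t_k=2^k$.

Apply Lemma \ref{lem:env}, Lemma \ref{lem:clock} and Proposition \ref{prop:chamber} in turn, and move through the resulting sequence of realisable measures slowly enough. This gives chambers $G_k$ of scale $t_k$ and size at most $k^{1/7}$ such that, uniformly in $\nu$,
\begin{equation}\label{eq:final}
N^{G_k,\nu}(H>s)\le C\,\frac{s^{-\gamma}}{1+s}\quad\text{for all }s>0,\qquad\mathrm{err}_{2^{-L_k}}\big(N^{G_k,\nu}\big)\to0 .
\end{equation}
Here $L_k$ is some non-decreasing sequence tending to infinity. Making it grow more slowly if necessary, we may assume that $1\le L_k\le k$ and $L_{2k}\le2L_k$.

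The chamber $G_k$ is accurate for heights between $2^{-L_k}t_k$ and $t_k$. We choose the weights so that, at any given scale, almost all the mass comes from chambers that are accurate there. Set
\[
A_k=\exp\Big(-\sum_{j\le k}L_j^{-1/2}\Big),\qquad c_k=A_k-A_{k+1}.
\]
Then $\sum_{j\ge k}c_j=A_k$ and $c_k=e^{-o(k)}$. Moreover,
\begin{equation}\label{eq:weights}
\frac{c_k}{A_k}\to0,\qquad\frac{A_{k+\lfloor L_k/2\rfloor}}{A_k}\to0 .
\end{equation}
Define the door radii by
\[
\rho_k^d\,g_k\,b_{*,k}=c_k\,t_k^{1-\gamma}.
\]
Then $\rho_k^d=t_k^{1-\gamma+o(1)}$, so \eqref{eq:door} holds with $\sigma=(\gamma-1-\kappa)/2>0$. By \eqref{eq:sum}, $c_k':=W_kt_k^\gamma\asymp c_k$.

Let $2^l\le t<2^{l+1}$, and put $A(t)=\sum_{k\ge l}c_k'\asymp A_l$. For a test function $F$, \eqref{eq:sum} reads
\[
t^\gamma\,\MM(F(T/t))=\sum_kc_k'e_k,\qquad e_k:=(t/t_k)^\gamma\,N_k\big(F(t_kT/t)\big).
\]
By \eqref{eq:final}, $|e_k|\le C_F\min(1,t_k/t)$. By \eqref{eq:weights}, for any fixed $J$ the terms with $k<l+J$ or $k>l+L_l/2$ contribute $o(A_l)$. The remaining weights $c'_k$ sum to $(1+o(1))A(t)$.

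Suppose for now that $F$ vanishes outside $\{\eps<H<1/\eps\}$, and choose $J$ with $2^{J-1}>1/\eps$. Let $l+J\le k\le l+L_l/2$, with $l$ large. The function $F(t_kT/t)$ has Lipschitz constant $O(t_k/t)$ and vanishes outside $\{2^{-L_k}<H<1\}$. By the scaling property of $\NN$,
\[
|e_k-\NN(F)|\le C_F\,(t/t_k)^{\gamma-1}\,\mathrm{err}_{2^{-L_k}}(N_k)\to0,
\]
uniformly over these $k$. We conclude that
\begin{equation}\label{eq:limit}
\frac{t^\gamma}{A(t)}\,\MM(F(T/t))\to\NN(F).
\end{equation}
The bound on $e_k$ also gives $\MM(H>t)\le Ct^{-\gamma}A(t)$. Since $A$ is non-increasing, $\MM(H>Rt)\le CR^{-\gamma}t^{-\gamma}A(t)$ for all $R\ge1$. So \eqref{eq:limit} extends to all test functions.

It remains to control the right side of \eqref{eq:glue}. Its first term is $o(t^{-\gamma}A(t))$ by \eqref{eq:limit}. Since $p_k=t_k^{1-\gamma+o(1)}$, its second term is at most
\[
t^{-\gamma-\sigma_0+(2\gamma-1)\eta+o(1)} .
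\]
As $A(t)=t^{o(1)}$, this is also $o(t^{-\gamma}A(t))$ when $\eta$ is small. Therefore
\[
\frac{t^\gamma}{A(t)}\,\PP_x(T/t\in\cdot)\to\NN .
\]
Restricting to $\{H>1\}$ shows that $\PP_x(H>t)\sim t^{-\gamma}A(t)$, and that $\Theta$ is the scaling limit of $(D,x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
The conditioned $\alpha$-stable tree is self-similar with index $1/(\alpha-1)$ \cite{DLG05}, and it belongs to $\FF$ by Proposition \ref{prop:stable}. The index exceeds $1$ for all $\alpha\in(1,2)$, exceeds $3/2$ when $\alpha<5/3$, and exceeds $2$ when $\alpha<3/2$. Now apply Theorem \ref{thm:scaling}(ii).
\end{proof}

\end{document}
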